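\documentclass{amsart}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\grw}{-I\times_fM^n}
\newcommand{\g}[2]{\langle #1,#2\rangle}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\hmin}{h_{\min}}
\newcommand{\hmax}{h_{\max}}

\begin{document}

\title[Spacelike hypersurfaces in GRW spacetimes]
{A short proof of uniqueness for spacelike hypersurfaces with constant higher order mean curvature in generalized Robertson-Walker spacetimes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Al\'\i as and Colares on compact spacelike hypersurfaces with constant higher order mean curvature in generalized Robertson-Walker (GRW) spacetimes satisfying the strong null convergence condition. We differentiate with the connection of the fibre rather than with that of the hypersurface. A single Bochner formula then gives both the umbilicity and the description of the exceptional de Sitter case. The Codazzi equation, the curvature tensor of the spacetime and the classification of its umbilical hypersurfaces are no longer needed.
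\end{abstract}

\maketitle

\section{Introduction}
\label{s1}

A generalized Robertson-Walker (GRW) spacetime is a Lorentzian warped product $\grw$, and it is called spatially closed when the fibre $M^n$ is compact. The slices $\{t\}\times M$ are then compact umbilical hypersurfaces, all of whose mean curvatures $H_k$ are constant. Much work has been devoted to the converse problem:
\begin{quote}
\textit{Which curvature assumptions on the spacetime force a compact spacelike hypersurface with constant $H_k$ to be a slice?}
\end{quote}

For $k=1$, the study begun by Al\'\i as, Romero and S\'anchez \cite{ARS} was completed by Montiel \cite{Mo}. Under the null convergence condition, the only examples besides the slices are the round spheres of de Sitter space. For $k\geq2$, integral formulae were applied in \cite{Mo} and \cite{ABC} to spacetimes of constant curvature, and in \cite[Section 7]{AC} to fibres of constant curvature. The result for general fibres is due to Al\'\i as and Colares \cite[Theorem 9.2]{AC}. It assumes the \textit{strong null convergence condition}
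\begin{equation}
\label{NCC}
K_M\geq\alpha:=\sup_I\,(ff''-f'^2),
\end{equation}
where $K_M$ is the sectional curvature of the fibre, and it reads as follows (see Theorem~\ref{main} for the precise statement):
\begin{quote}
\textit{Assume \eqref{NCC} and let $2\leq k\leq n$. A compact spacelike hypersurface with constant $H_k$, lying in a slab where $f'$ has no zeros, is totally umbilical. It is either a slice or a round hypersphere in a de Sitter region, and only slices occur if \eqref{NCC} is strict.}
\end{quote}
Later, Al\'\i as, Impera and Rigoli \cite{AIR} found a direct argument for the case $(\log f)''\leq0$, that is, $\alpha\leq0$, which needs no assumption on $K_M$. For $\alpha>0$, we know of no proof in this generality other than the original one.

The proof in \cite{AC} applies the maximum principle to a combination $\phi$ of the support function and a primitive of $f$. Most of the work lies in two places. The first is the action of the operator $L_{k-1}$ on the support function \cite[Section 8]{AC}. This is computed from the Codazzi equation and the curvature tensor of the warped product, split into its components along the hypersurface and the fibre. The second is the equality case. It is reduced to the theorem for constant mean curvature, and from there to Montiel's classification of umbilical hypersurfaces \cite[Theorem 5]{Mo}.

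Our purpose is to remove both steps. We keep the function $\phi$ of \cite{AC} and the idea of applying the maximum principle to it, but we work with the metric and the connection $D$ of the fibre. If $X$ is the suitably scaled fibre component of the unit normal, then the shape operator is, up to a factor, $DX$ plus a multiple of the identity (Section~\ref{s2}). After recalling in Section~\ref{s3} the algebra that we need, we differentiate $D_XX$ once in Section~\ref{s4}. Curvature enters there only through its definition, and it comes out directly as the quantity $K_M-(ff''-f'^2)$. In Section~\ref{s5} we see that, when $\phi$ is constant, the first order identities already obtained \textit{are} Obata's equation on the fibre, so no classification is required. The proof relies on Newton's inequalities, Hopf's maximum principle and Obata's theorem, and on no result from the papers mentioned above.

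For graphs in Minkowski space, where the fibre is flat and $f=1$, the formula for the shape operator is classical. Gao \cite{Gao} uses it, together with the corresponding function $\phi$, in an overdetermined boundary problem. Theorems 7.2 and 7.4 of \cite{AC}, which replace the slab hypothesis by other assumptions when the fibre has constant curvature, are separate results and are not discussed here.

\section{Preliminaries}
\label{s2}

Let $(M^n,\g{\,}{\,})$ be a compact connected Riemannian manifold, $n\geq2$, and let $f$ be a positive smooth function on an open interval $I$. The spacetime $\grw$ carries the metric $-dt^2+f(t)^2\g{\,}{\,}$. (The base may also be a circle, as in \cite{AC}. We only work inside a slab $(t_1,t_2)\times M$, so this makes no difference.)

Let $(h,\pi):\Sigma^n\to I\times M$ be a spacelike immersion of a compact connected manifold without boundary. Since $\partial_t$ is timelike, $\pi$ is a local diffeomorphism, hence a covering. We use it to identify $T\Sigma$ with $\pi^*TM$ and to pull the fibre metric back to $\Sigma$. \textit{The symbols $\g{\,}{\,}$, $|\cdot|$, $D$ and $R$ always refer to this metric, its Levi-Civita connection and its curvature.} Our convention is $R(Y,Z)=[D_Y,D_Z]-D_{[Y,Z]}$, so that
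\[
\g{R(Y,X)X}{Y}=K_M(X\wedge Y)\,|X\wedge Y|^2 .
\]
For a vector field $X$, we write $DX$ for the endomorphism $Y\mapsto D_YX$. On $\Sigma$ we abbreviate $f(h)$, $f'(h)$, $f''(h)$ to $f$, $f'$, $f''$, and we put
\[
\beta=ff''-f'^2 .
\]
The induced metric is $\gamma=f^2\g{\,}{\,}-dh\otimes dh$, and $\nabla$ denotes the gradient with respect to $\gamma$.

Write the future-pointing unit normal as
\[
N=v\,\partial_t+\frac{X}{f},\qquad v=\sqrt{1+|X|^2},
\]
where $X$ is tangent to the fibre and is regarded as a vector field on $\Sigma$. The shape operator $BY=\overline\nabla_YN$ is self-adjoint for $\gamma$, and its eigenvalues $\lambda_1\leq\dots\leq\lambda_n$ are continuous on $\Sigma$. The mean curvatures are defined by $\binom nj H_j=\sigma_j(\lambda_1,\dots,\lambda_n)$, where $\sigma_j$ is the $j$-th elementary symmetric function, with $H_0=1$ and $H_{n+1}=0$. These are the same $H_j$ as in \cite{AC}, where the shape operator is $A=-B$.

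\begin{lemma}
\label{graph}
For every $Y\in T\Sigma$,
\begin{equation}
\label{dh}
dh(Y)=\frac fv\g XY,\qquad \gamma(X,Y)=\frac{f^2}{v^2}\g XY .
\end{equation}
Moreover,
\begin{equation}
\label{shape}
fB=DX+f'v\,\Id .
\end{equation}
\end{lemma}

\begin{proof}
The immersion sends $Y$ to $dh(Y)\partial_t+Y$. This vector is orthogonal to $N$, which is the first formula. The second follows from the first and $v^2-|X|^2=1$. For fields $Y,Z$ on the fibre, the connection of the warped product satisfies
\[
\overline\nabla_{\partial_t}\partial_t=0,\qquad
\overline\nabla_{\partial_t}Y=\overline\nabla_Y\partial_t=\frac{f'}fY,\qquad
\overline\nabla_YZ=D_YZ+ff'\g YZ\partial_t
\]
\cite[Proposition 7.35]{ON}. Hence the fibre component of $\overline\nabla_YN$ is
\[
D_Y\Big(\frac Xf\Big)+\frac{f'}f\Big(dh(Y)\frac Xf+vY\Big)=\frac1f\,(D_YX+f'vY).\qedhere
\]
\end{proof}

By \eqref{dh}, $X=(v/f)Dh$. At a critical point of $h$ we thus have $X=0$ and $v=1$, and \eqref{shape} becomes $B=f^{-2}D(Dh)+(f'/f)\Id$. In particular, for every $i$,
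\begin{equation}
\label{extrema}
\lambda_i\geq f'/f\ \text{ where }h=\hmin,\qquad
\lambda_i\leq f'/f\ \text{ where }h=\hmax .
\end{equation}

\section{The Newton transformation}
\label{s3}

Fix $2\leq k\leq n$. We use only one Newton transformation,
\[
P=\sum_{j=0}^{k-1}(-1)^j\sigma_{k-1-j}(\lambda)B^j .
\]
It is smooth and self-adjoint for $\gamma$. On an eigenvector of $B$ belonging to $\lambda_i$ it acts as multiplication by $\mu_i=\sigma_{k-1}(\lambda|i)$, where $(\lambda|i)$ means that $\lambda_i$ is omitted. Regard $\sigma_k$ as the sum of the principal $k\times k$ minors of a matrix. Computing in an eigenbasis of $B$, we see that its differential at $B$ is $C\mapsto\tr(PC)$. Writing $B$ in a $D$-parallel frame along a curve, we obtain
\begin{equation}
\label{dHk}
\tr(P\,D_YB)=\binom nk dH_k(Y),\qquad Y\in T\Sigma .
\end{equation}

The next lemma collects standard facts (compare \cite[Lemma 1]{MR}, \cite[Proposition 3.2]{BC} and \cite[Section 9]{AC}). We derive them from Newton's inequalities $H_{j-1}H_{j+1}\leq H_j^2$, which hold for the normalized symmetric functions of any finite list of real numbers \cite[Theorem 51]{HLP}.

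\begin{lemma}
\label{algebra}
Suppose that $H_k\equiv c^k$ for a constant $c>0$, and that all the $\lambda_i$ are positive at some point $p_0$. Then, at every point of $\Sigma$, all the $\mu_i$ are positive and
\begin{equation}
\label{ineq}
\sum_{i=1}^n\mu_i(\lambda_i-c)(\lambda_i-s)\geq0\qquad\text{for every }s\geq0 .
\end{equation}
Equality implies $B=c\,\Id$ at that point.
\end{lemma}

\begin{proof}
On the open set $U\ni p_0$ where $H_1,\dots,H_k>0$, the ratios $r_j=H_j/H_{j-1}$ satisfy $r_1\geq\dots\geq r_{k+1}$ and $r_1\cdots r_k=c^k$. Thus $H_j\geq c^j$ on $U$ for $j\leq k$. So $U$ is also closed, $U=\Sigma$, and
\[
r_1\geq c\geq r_k\geq r_{k+1},\qquad r_k>0 .
\]

Fix $i$ and set $\tau_j=\sigma_j(\lambda|i)$, so that $\tau_0=1$ and $\tau_n=0$. Suppose that $\tau_{j-1}>0$ on $\Sigma$, where $1\leq j\leq k-1$. At a zero of $\tau_j$, Newton's inequality would give $\tau_{j+1}\leq0$, and then $\sigma_{j+1}(\lambda)=\tau_{j+1}+\lambda_i\tau_j\leq0$, which is false. Since $\tau_j(p_0)>0$, it follows that $\tau_j>0$ on $\Sigma$. By induction, $\mu_i=\tau_{k-1}>0$.

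Finally, the elementary identities
\[
\sum\mu_i=(n-k+1)\sigma_{k-1},\quad
\sum\mu_i\lambda_i=k\sigma_k,\quad
\sum\mu_i\lambda_i^2=\sigma_1\sigma_k-(k+1)\sigma_{k+1}
\]
show that the sum in \eqref{ineq} equals
\[
\binom nk c^k\Big[\,n(r_1-c)+(n-k)(c-r_{k+1})+ks\Big(\frac c{r_k}-1\Big)\Big].
\]
Each of the three terms is nonnegative. If the first vanishes, then $r_1=\dots=r_k=c$. Hence $H_1=c$ and $H_2=c^2$, which gives $\sum(\lambda_i-c)^2=0$.
\end{proof}

\section{A Bochner formula on the fibre}
\label{s4}

Let $c$ be any constant and let $g$ be a primitive of the warping function. Define
\[
\phi=fv-c\,g(h),\qquad a=f'v-cf,\qquad E=f(B-c\,\Id).
\]
Up to sign, $\phi$ is the function used in \cite[Section 9]{AC}. By \eqref{shape},
\begin{equation}
\label{E}
E=DX+a\,\Id .
\end{equation}

\begin{lemma}
\label{bochner}
On any spacelike hypersurface,
\begin{equation}
\label{first}
\frac fv\nabla\phi=EX,\qquad da=\beta\g X\cdot+\frac{f'}f\,d\phi .
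\end{equation}
Moreover, for every $Y\in T\Sigma$,
\begin{multline}
\label{second}
D_Y\Big(\frac fv\nabla\phi\Big)+\frac{f'}f\big(d\phi(X)Y-d\phi(Y)X\big)\\
=f(D_XB)Y+f^2(B-c\,\Id)(B-s\,\Id)Y+SY,
\end{multline}
where $s=f'/(fv)$ and
\[
SY=R(Y,X)X-\beta\big(|X|^2Y-\g XYX\big).
\]
\end{lemma}

\begin{proof}
We have $d\phi=f\,dv+a\,dh$ and $v\,dv(Y)=\g{D_YX}X$. By \eqref{dh} and \eqref{E},
\[
d\phi(Y)=\frac fv\g{EY}X=\frac vf\gamma(EY,X)=\frac vf\gamma(Y,EX),
\]
which is the first formula in \eqref{first}. The second follows from \eqref{dh} and
\[
da=f'dv+(f''v-cf')\,dh=\frac{f'}f(d\phi-a\,dh)+(f''v-cf')\,dh
=\frac{f'}f\,d\phi+\frac{\beta v}f\,dh .
\]

By the definition of curvature, every vector field $X$ satisfies
\[
D_Y(D_XX)=\big(D_X(DX)\big)Y+(DX)^2Y+R(Y,X)X .
\]
Since $EX=D_XX+aX$ and $DX=E-a\,\Id$, this gives
\begin{equation}
\label{DEX}
D_Y(EX)=(D_XE+E\circ DX)Y+R(Y,X)X-\big(da(X)Y-da(Y)X\big).
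\end{equation}
By \eqref{first}, the terms following $(D_XE+E\circ DX)Y$ add up to
\[
SY-\frac{f'}f\big(d\phi(X)Y-d\phi(Y)X\big).
\]
Also, $dh(X)=f(v-1/v)$ by \eqref{dh}, so $D_XE=fD_XB+f'(v-1/v)E$. Together with $DX=fB-f'v\,\Id$, this yields
\[
D_XE+E\circ DX=fD_XB+E\Big(fB-\frac{f'}v\Id\Big)=fD_XB+f^2(B-c\,\Id)(B-s\,\Id).
\]
Substituting in \eqref{DEX} proves \eqref{second}.
\end{proof}

\section{Umbilicity of hypersurfaces in GRW spacetimes}
\label{s5}

We shall use two classical theorems.
\begin{itemize}
\item \textit{Hopf's maximum principle} \cite[Theorem 3.5]{GT}. Let $L$ be a linear second order operator on a compact connected manifold without boundary, with smooth coefficients, positive definite principal part and no term of order zero. If $Lw\geq0$, then $w$ is constant.
\item \textit{Obata's theorem} \cite[Theorem A]{Ob}. Suppose that a complete connected Riemannian manifold of dimension at least $2$ carries a nonconstant function $a$ with $D(Da)=-\alpha a\,\Id$, where $\alpha>0$ is a constant. Then it is isometric to the round sphere of curvature $\alpha$.
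\end{itemize}

\begin{theorem}[Al\'\i as--Colares]
\label{main}
Let $\grw$ be a spatially closed GRW spacetime satisfying \eqref{NCC}, and let $2\leq k\leq n$. Let $\Sigma^n$ be a compact connected immersed spacelike hypersurface with constant $H_k$, lying in a slab $(t_1,t_2)\times M$ on which $f'$ has no zeros. Then $\Sigma$ is totally umbilical, and one of the following holds.
\begin{enumerate}
\item[(i)] $\Sigma$ is a slice $\{t_0\}\times M$, with $f'(t_0)\neq0$.
\item[(ii)] $K_M\equiv\alpha>0$, and the region $[\hmin,\hmax]\times M$ has constant positive sectional curvature. It is covered by a slab of de Sitter space, in which $\Sigma$ lifts to a round umbilical hypersphere.
\end{enumerate}
In particular, \textup{(i)} holds whenever the inequality in \eqref{NCC} is strict.
\end{theorem}

\begin{proof}
Reversing time if necessary, we may assume that $f'>0$ on the slab. By \eqref{extrema}, all the $\lambda_i$ are positive at a minimum point of $h$. Hence $H_k=c^k$ with $c>0$, and Lemma~\ref{algebra} applies. We use this $c$ in Lemma~\ref{bochner}.

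\smallskip
\textit{Umbilicity.} Consider the operator
\[
Lw=\tr\Big(P\circ D\Big(\frac fv\nabla w\Big)\Big)+\frac{f'}f\big(dw(X)\tr P-dw(PX)\big).
\]
It has no term of order zero. Its principal part $(f/v)P^i_j\gamma^{jl}\partial_i\partial_l$ is positive definite, because all the $\mu_i$ are positive. Apply $P$ to \eqref{second} and take the trace in $Y$. The term containing $D_XB$ disappears by \eqref{dHk}, and we are left with
\begin{equation}
\label{Lphi}
L\phi=f^2\sum_i\mu_i(\lambda_i-c)(\lambda_i-s)+\sum_i\mu_i\,\gamma(Se_i,e_i),
\end{equation}
where $e_1,\dots,e_n$ is a $\gamma$-orthonormal eigenbasis of $B$ at the point considered. The first sum is nonnegative by \eqref{ineq}, since $s>0$. As for the second, $\g{SY}X=0$ for all $Y$, so $dh(SY)=0$. Therefore \eqref{NCC} gives
\[
\gamma(Se_i,e_i)=f^2\g{Se_i}{e_i}\geq f^2(\alpha-\beta)|X\wedge e_i|^2\geq0 .
\]
Thus $L\phi\geq0$. By Hopf's principle $\phi$ is constant, and both sums in \eqref{Lphi} vanish. The vanishing of the first gives $B=c\,\Id$, so $\Sigma$ is totally umbilical. The vanishing of the second gives $\beta=\alpha$ wherever $X\neq0$, because there some $e_i$ is not parallel to $X$.

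\smallskip
\textit{The two alternatives.} We now know that $E=0$, $d\phi=0$ and $\beta X=\alpha X$. So \eqref{E} and \eqref{first} read
\begin{equation}
\label{obata}
DX=-a\,\Id,\qquad Da=\alpha X .
\end{equation}
If $X\equiv0$, then $h$ is constant and we are in case (i). Suppose that $X\not\equiv0$. As $X$ vanishes at the extrema of $h$, it is not parallel, so $a\not\equiv0$. Integrating $\operatorname{div}(aX)=\alpha|X|^2-na^2$ with respect to the fibre metric, we find that $\alpha>0$. By \eqref{obata}, $a$ is then nonconstant and $D(Da)=-\alpha a\,\Id$. By Obata's theorem, $(\Sigma,\g{\,}{\,})$ is the round sphere of curvature $\alpha$. In particular, $K_M\equiv\alpha$.

The equation $ff''-f'^2=\alpha$ holds at every regular value of $h$ in $J=[\hmin,\hmax]$. These values are dense in $J$, so it holds on all of $J$. It says that $\bar\kappa=(f'^2+\alpha)/f^2>0$ has zero derivative and that $f''=\bar\kappa f$. Hence, for some $t_*$,
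\[
f(t)=\sqrt{\alpha/\bar\kappa}\,\cosh\big(\sqrt{\bar\kappa}\,(t-t_*)\big),\qquad t\in J .
\]
Therefore $-J\times_f(\Sigma,\g{\,}{\,})$ is a slab of the de Sitter space of curvature $\bar\kappa$. It covers $-J\times_fM$, and $\Sigma$ lifts to it as the graph of $h$.

To identify this graph, view de Sitter space as the quadric $x\cdot x=1/\bar\kappa$ in Minkowski space. Since $B=c\,\Id$, the vector $e=N-cx$ is constant along $\Sigma$, and $e\cdot x=-c/\bar\kappa$. By \eqref{extrema} and $|f'/f|<\sqrt{\bar\kappa}$, we have $e\cdot e=c^2/\bar\kappa-1<0$. So $\Sigma$ is the section of the quadric by a spacelike hyperplane, that is, a round hypersphere. This is case (ii).
\end{proof}

\begin{remark}
In \cite[Theorem 9.2]{AC} it is assumed that $n\geq3$, and the exceptional case is phrased by saying that the spacetime has constant positive curvature. This must be understood on the region swept by the heights of $\Sigma$, as in (ii), since the hypotheses do not determine $f$ elsewhere. For example, take $M=\mathbb S^n$ and $f=\cosh t$ for $t\leq T$, where $T>0$. Continue $f$ by $(\log f)''=\chi/\cosh^2t$, where $0\leq\chi\leq1$ is smooth, equals $1$ for $t\leq T$ and vanishes for large $t$. Then \eqref{NCC} holds and the curvature is not constant, yet the slab $(0,T)\times M$ contains round hyperspheres which are not slices.
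\end{remark}

\begin{remark}
The same formula gives Montiel's theorem for $k=1$ \cite[Theorem 6]{Mo}, with $I$ an interval and with no slab hypothesis. Take $P=\Id$ and $c=H_1$. Then $\sum(\lambda_i-c)=0$, and the trace of \eqref{second} is
\[
L\phi=f^2\sum_i(\lambda_i-c)^2+\mathrm{Ric}_M(X,X)-(n-1)\beta|X|^2 .
\]
Under the null convergence condition $\mathrm{Ric}_M\geq(n-1)\alpha\g{\,}{\,}$ we again reach \eqref{obata}, and the rest of the proof is unchanged.
\end{remark}

\end{document}
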